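\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem \ref{complete}}
\newtheorem*{thmB}{Theorem \ref{tarskiG}}
\newtheorem*{thmC}{Theorem \ref{groups}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation and definitions}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iJ}{\mathcal{J}}
\newcommand{\iK}{\mathcal{K}}
\newcommand{\iU}{\mathcal{U}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Which sets are measured?]{Which sets are measured by\\ translation invariant Borel measures?}
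\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Borel set is \emph{measured} if some translation invariant Borel measure is positive and $\sigma$-finite on it. We consider the problem of characterising the measured sets and their unions.

We prove that the measured compact subsets of $\R$ form a $\bS^1_2$-complete family, and so do the compact sets which have positive and $\sigma$-finite Hausdorff measure for some gauge function. Thus neither property has a characterisation of lower projective complexity than its definition.

We also show that Tarski's alternative between invariant measures and paradoxical decompositions fails for countably additive measures: there is a compact set in $\R$ which is neither measured nor countably paradoxical. The Becker--Kechris theorem extends from Borel $G$-spaces to their Borel subsets if and only if the Polish group $G$ is countable. Another example shows that disjoint translates are not the only obstruction to being measured.

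For abelian Borel groups we obtain a complete answer. Such a group fails to be a union of countably many measured sets if and only if it has a Polish group topology, with the same Borel sets, which is not locally compact. This is the converse of a theorem of M\'ath\'e.
\end{abstract}

\maketitle

\section{Introduction and main results}

A Borel set $A\subset\R$ is called \emph{measured} if some translation invariant Borel measure is positive and $\sigma$-finite on $A$. The classical way of finding such a measure is to look for a suitable gauge function $g$ and take the Hausdorff measure $\iH^g$. If this is possible, we say that $A$ is \emph{measured by a Hausdorff measure}.

The first non-empty sets shown not to be measured were a $G_\delta$ set of D.~G.~Larman \cite{larman} and a compact set of R.~O.~Davies \cite{davies}. M.~Elekes and T.~Keleti \cite{EK} found many natural examples, among them the set of Liouville numbers. Compact sets which are not measured are dense in the Hausdorff metric \cite{CDM}, while the typical compact set is measured by a Hausdorff measure \cite{BM}.

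A.~M\'ath\'e \cite{mathe} separated the two notions and studied unions of measured sets. He showed that two measured sets suffice to decompose a non-meagre Borel subset of $\R$, whereas countably many do not suffice for a Polish group which is not locally compact.

In the introduction of \cite{EK}, Elekes and Keleti ask whether some unified theory lies behind the existence of these measures. We show that for compact sets the answer is negative in a precise sense. For abelian Borel groups, on the other hand, we give a complete description, which also solves the decomposition problem of \cite{mathe} for these groups.

Section~\ref{stower} contains the construction behind our examples. In Section~\ref{scomplete} we use it to determine the complexity of being measured.

\begin{thmA}
The family of measured compact subsets of $\R$ is $\bS^1_2$-complete. So is the family of compact subsets of $\R$ which are measured by a Hausdorff measure.
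\end{thmA}

Existence theorems for invariant measures usually say that either there is a measure, or there is an object which visibly prevents it. Theorem~\ref{complete} excludes every statement of this kind in which the object can be coded by a real number and checked by a Borel or coanalytic condition (Corollary~\ref{nocrit}). For comparison, Hausdorff dimension is a Borel function of the compact set \cite{MM}. Some other $\bS^1_2$-complete families of compact sets can be found in \cite{BKL}.

Section~\ref{starski} deals with the two most natural candidates for a criterion. The first is the absence of paradoxical decompositions. By Tarski's theorem (see \cite{TW}), a subset $A$ of a $G$-space has measure $1$ for some finitely additive invariant measure if and only if $A$ is not paradoxical. The countably additive analogue fails in abstract measurable spaces (see \cite[Section 3]{BK93}). However, H.~Becker and A.~S.~Kechris \cite[Theorem 3.2]{BK93}, \cite{BK}, building on work of M.~G.~Nadkarni \cite{nadkarni}, proved the following: if a Polish group $G$ acts in a Borel way on a standard Borel space $X$, then $X$ carries an invariant Borel probability measure if and only if $X$ is not countably paradoxical. Unlike Tarski's theorem, this concerns only the whole space, and we are not aware of an earlier answer for subsets. We construct a compact set in $\R$ which is neither countably paradoxical nor measured (Theorem~\ref{tarskiR}), and we determine the groups for which the statement about subsets is true.

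\begin{thmB}
For a Polish group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is countable.
\item Every Borel subset of a Borel $G$-space which is not countably paradoxical has measure $1$ for some invariant Borel measure.
\item Every such set has positive and $\sigma$-finite measure for some invariant Borel measure.
\end{enumerate}
\end{thmB}

The second candidate comes from the arguments in \cite{davies,EK,mathe}, which rely on placing uncountably many disjoint translates of a compact set inside $A$. One might expect that if $A$ is not measured, then every probability measure on $A$ charges a compact set with this property. Theorem~\ref{typeIII} shows that this is false as well.

In Section~\ref{sgroups} we turn to groups. A Borel subgroup of a Polish group is \emph{Polishable} if it has a Polish group topology with the same Borel sets. Such a topology is unique.

\begin{thmC}
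Let $G$ be a Borel subgroup of an abelian Polish group.
\begin{enumerate}
\item If $G$ is Polishable and its Polish topology is locally compact, then $G$ is measured.
\item If $G$ is Polishable and its Polish topology is not locally compact, then $G$ is not a union of countably many measured sets.
\item If $G$ is not Polishable, then $G$ is a union of countably many, but not of finitely many, measured sets.
\end{enumerate}
\end{thmC}

Part (1) is the existence of Haar measure and part (2) is \cite[Theorem 4.1]{mathe}; the new statement is (3). M\'ath\'e used Banach spaces to produce subgroups of $\R$ which are not countable unions of measured sets. By Theorem~\ref{groups}, every Borel subgroup with this property comes from a Polish group. The closest earlier result is a different dichotomy for the same groups, due to S.~Solecki \cite{sol09}: either $G$ is Polishable, or $E_1$ embeds into its coset equivalence relation. Our proof uses his method of approximating a subgroup by Polish groups \cite{sol99,FS}. We do not settle the decomposition problem for arbitrary Borel sets.

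\begin{notation}
A gauge function is a non-decreasing right continuous map $g:[0,\infty)\to[0,\infty)$. Measures are defined on the Borel sets. A Borel subset of an abelian Borel group $G$ is measured if some translation invariant measure on $G$ is positive and $\sigma$-finite on it. A Borel subset $A$ of a $G$-space is \emph{countably paradoxical} if it contains two disjoint Borel sets, each equidecomposable with $A$ using countably many Borel pieces and elements of $G$.

We write $\iK(X)$ for the space of non-empty compact subsets of $X$ with the Hausdorff metric. A set is $\bS^1_2$ if it is a projection of a coanalytic set. It is \emph{$\bS^1_2$-complete} if, in addition, every $\bS^1_2$ subset of the Cantor space is a continuous preimage of it. Our reference for descriptive set theory is \cite{kechris}.

Let $\N=\{1,2,\ldots\}$. The space $2^M$ of subsets of $M\subset\N$ carries the product topology. We identify $y\subset\N$ with a $0$--$1$ sequence, and $y|n$ is the initial segment of length $n$ of a sequence $y$. The $k$th smallest element of $M\subset\N$ is $M(k)$. For infinite $M$ and $b\subset\N$ we put $M[b]=\{M(k):k\in b\}$.
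\end{notation}

\section{Compact sets with many disjoint translates}\label{stower}

We first record a standard way of producing invariant measures; compare \cite[Lemma 2.17]{EKM}.

\begin{lemma}\label{extension}
Let a group $G$ act on a standard Borel space by Borel automorphisms, and let $\mu$ be a Borel measure. Put
$$\mu^*(E)=\sup\sum_i\mu(g_iE_i),$$
where the supremum is over all countable Borel partitions $(E_i)$ of $E$ and all $g_i\in G$. Then $\mu^*$ is an invariant Borel measure, and $\mu^*(E)=0$ if $\mu(gE)=0$ for every $g$.

Suppose also that $\mu$ is concentrated on a Borel set $K$, and that $\mu(gE)=\mu(E)$ whenever $E$ and $gE$ are Borel subsets of $K$. Then $\mu^*=\mu$ on the Borel subsets of $K$.
\end{lemma}

\begin{proof}
Let $E$ be the disjoint union of Borel sets $E^n$. Partitions of the sets $E^n$ combine to a partition of $E$, and any partition of $E$ can be refined by $(E^n)$ without changing the sum. Hence $\mu^*$ is a measure. Invariance and the statement about nullsets are clear. Under the additional assumption, for $E\subset K$ we have
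$\mu(gE)=\mu(gE\cap K)=\mu(E\cap g^{-1}K)\le\mu(E)$, which gives the last statement.
\end{proof}

For $v\subset\N$ let
$$\pi(v)=\sum_{i\in v}4^{-i}.$$
Since $\sum_{i>n}2\cdot4^{-i}<4^{-n}$, a real number has at most one expansion $\sum_i\chi(i)4^{-i}$ with digits in $\{-1,0,1\}$, and at most one with digits in $\{0,1,2\}$. In particular, $\pi$ is a homeomorphism onto its image.

Suppose that $\N$ is partitioned into infinite sets $M$ and $R$. Partition $R$ further into infinite sets $R_1,R_2,\ldots$. The $i$th \emph{column} of a set $d\subset R$ is
$$d_i=\{k\in\N:R_i(k)\in d\}.$$
We call $d$ \emph{staggered} if, for every $m$,
$$d_m\ne\emptyset\quad\text{implies}\quad d_i\subset[m,\infty)\text{ for all }i.$$
This Schreier type condition is closed. A staggered set has only finitely many non-empty columns, because $k\in d_i$ forces $d_m=\emptyset$ for $m>k$.

For $p,e\subset\N$ write $p\preceq e$ if $|p|\le|e|$ and $p(k)\ge e(k)$ whenever $p(k)$ is defined. Thus $p\subset e$ implies $p\preceq e$. A non-empty compact set $C\subset2^M\times2^\N$ is \emph{admissible} if $(w,e)\in C$ and $p\preceq e$ imply $(w,p)\in C$. For such $C$ define
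\begin{align*}
W(C)&=\{w:(w,\emptyset)\in C\},\\
S(C)&=\{w:(w,e)\in C\text{ for some infinite }e\},\\
A(C)&=\{\pi(w\cup d):d\subset R\text{ is staggered and }(w,d_i)\in C\text{ for all }i\}.
\end{align*}
We say that the point $\pi(w\cup d)$ \emph{lies over} $w$, and we write $A^\infty(C)$ for the set of points of $A(C)$ with $d$ infinite. The set $A(C)$ is compact and contains $\pi(W(C))$. Moreover,
\begin{equation}\label{finite}
\text{if }\pi(w\cup d)\in A(C)\text{ and }w\notin S(C)\text{, then $d$ is finite.}
\end{equation}

Over $S(C)$, in contrast, there is always room for one more infinite column. The next lemma exploits this in the manner of Davies \cite{davies}.

\begin{lemma}\label{tower}
Let $C$ be admissible and let $B$ be a Borel set with $A^\infty(C)\subset B\subset A(C)$. Let $\mu$ be a translation invariant Borel measure which is $\sigma$-finite on $B$. If all points of a Borel set $E\subset B$ lie over $S(C)$, then $\mu(E)=0$.
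\end{lemma}

\begin{proof}
Otherwise we may assume that $\mu(E)=1$. Let $\nu$ be the image of $\mu|_E$ under $\pi(w\cup d)\mapsto w$. This is a probability measure concentrated on the analytic set $S(C)$. By the Jankov--von Neumann theorem \cite[18.1]{kechris}, there is a $\nu$-measurable choice of infinite sets $e_w$ with $(w,e_w)\in C$ for $w\in S(C)$. Choose $q_1<q_2<\cdots$ such that
$$\nu\{w:e_w(k)>q_k\}\le2^{-k-1},$$
and let $Q=\{q_1,q_2,\ldots\}$. Then $Q\preceq e_w$, and so $(w,Q)\in C$, on a set of $\nu$-measure at least $1/2$.

For $m\in\N$ and a finite set $f\subset R$, consider the compact set of points $\pi(w\cup d)\in A(C)$ for which
$$(w,Q)\in C,\qquad d_i=\emptyset\text{ for }i\ge m,\qquad d\cap\{R_i(k):i,k<m\}=f.$$
These countably many sets cover all points of $A(C)$ with $(w,Q)\in C$. So one of them, say $L$, has $\mu(L)>0$. Fix the corresponding $m$ and $f$.

For an infinite set $p\subset Q\cap[m,\infty)$ let $t_p=\pi(R_m[p])-\pi(f)$. Adding $t_p$ to a point of $L$ leaves $w$ unchanged, replaces $d_i$ by $d_i\cap[m,\infty)$ for $i<m$, and replaces the empty column $d_m$ by $p$. The resulting set is staggered. As $C$ is admissible, $L+t_p\subset A^\infty(C)\subset B$. The $m$th column determines $p$, so these continuum many translates of $L$ are pairwise disjoint. This contradicts the $\sigma$-finiteness of $\mu$ on $B$.
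\end{proof}

Although $C$ is compact, $S(C)$ can be any analytic set. The coding below is a form of Hurewicz's classical argument (see \cite[Section 27.B]{kechris}).

\begin{lemma}\label{coding}
If $W\subset2^M$ is non-empty and compact and $S\subset W$ is analytic, then there is an admissible $C$ with $W(C)=W$ and $S(C)=S$.
\end{lemma}

\begin{proof}
Let $S$ be the projection of a closed set $F\subset W\times\N^\N$. Put $(w,e)\in C$ if $w\in W$ and, for every positive integer $k\le|e|$, there is $(w^k,u^k)\in F$ with
$$w^k\cap[1,k]=w\cap[1,k]\quad\text{and}\quad u^k_i\le e(i)\text{ for }i\le k.$$
A failure of this condition at $k$ depends only on $w\cap[1,k]$ and on the first $k$ elements of $e$. So $C$ is closed. It is clearly admissible, and $W(C)=W$.

If $(w,u)\in F$, then $(w,e)\in C$ for any infinite $e$ with $e(i)\ge u_i$ for all $i$. Conversely, let $(w,e)\in C$ with $e$ infinite. Each coordinate of $u^k$ is bounded as $k\to\infty$, so a subsequence of $(w^k,u^k)$ converges to some $(w,u)\in F$. Hence $S(C)=S$.
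\end{proof}

\section{The complexity of being measured}\label{scomplete}

\begin{lemma}\label{upper}
The measured sets, and the sets measured by a Hausdorff measure, form $\bS^1_2$ subsets of $\iK(\R)$.
\end{lemma}

\begin{proof}
We claim that a compact set $A$ is measured if and only if there are a compact set $K\subset A$, a probability measure $\nu$ on $K$ and reals $t_1,t_2,\ldots$ such that, with $N=A\setminus\bigcup_n(K+t_n)$, for every $t\in\R$ and every rational interval $I$ we have
\begin{equation}\label{witness}
\nu\big(I\cap(K-t)\big)=\nu\big((I+t)\cap(K+t)\big)\quad\text{and}\quad\nu(N-t)=0.
\end{equation}
Suppose that \eqref{witness} holds. The first equation extends to all Borel sets $I$. So Lemma~\ref{extension} gives $\nu^*(K)=1$ and $\nu^*(N)=0$, and $\nu^*$ measures $A$. Conversely, suppose that $\mu$ measures $A$. After normalising $\mu$, we can find a compact $K\subset A$ with $\mu(K)=1$. Let $\nu=\mu|_K$. Take a finite measure equivalent to $\mu|_A$, and choose $(t_n)$ to maximise its value on $\bigcup_n(K+t_n)$. Then $\mu(N\cap(K+t))=0$ for every $t$, and \eqref{witness} follows.

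The conditions \eqref{witness} are Borel in all their variables \cite[17.25]{kechris}. This proves the first statement.

A gauge function is coded by its values at the rationals. By right continuity, $\iH^g$ can be computed from covers by rational open intervals. For compact $A$ finite covers suffice, so the condition $\iH^g(A)>0$ is Borel in $(g,A)$. Also, $\iH^g$ is $\sigma$-finite on $A$ if and only if there are families $\iU_{m,k}$ of rational open intervals of length less than $1/k$ such that
$$\sum_{I\in\iU_{m,k}}g(\diam I)\le m\quad\text{and}\quad A\subset\bigcup_m\bigcap_k\bigcup\iU_{m,k}.$$
This is a $\bS^1_2$ condition.
\end{proof}

\begin{prop}\label{reduction}
Let $T\subset2^\N$ be a $\bS^1_2$ set. There are a compact set $A\subset2^\N\times\R$ and a $G_\delta$ set $B\subset A$ whose sections $B_z\subset A_z\subset\pi(2^\N)$ are non-empty and have the following properties.
\begin{enumerate}
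\item If $z\in T$, then for some continuous gauge function $g$ with $g(0)=0$, the measure $\iH^g$ is $\sigma$-finite on $A_z$ and $\iH^g(B_z)=1$.
\item If $z\notin T$, then neither $A_z$ nor $B_z$ is measured.
\end{enumerate}
\end{prop}

Here is the plan. The statement $z\in T$ asserts the existence of a witness $y$ in a coanalytic set. To each candidate $y$ we assign a Cantor set, and different candidates use different scales. Using Section~\ref{stower}, we attach many translates to the Cantor sets of the false candidates. If all candidates are false, no measure survives. If $y$ is a witness, then the natural gauge function of its Cantor set gives zero measure to everything belonging to the other candidates.

\begin{proof}
Fix an analytic set $S_0\subset2^\N\times2^\N$ such that $z\in T$ if and only if $(z,y)\notin S_0$ for some $y$.

Assign distinct numbers $a_s\in\{4,4^2,\ldots\}$ to the finite $0$--$1$ sequences $s$, and let $I_s=\N\cap[a_s,3a_s)$. These sets are disjoint and their union has infinite complement. Partition this complement into infinite sets $M_1$, $M_2$, $R$, and let $M=\N\setminus R$. For $z,y\in2^\N$ put
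$$c(z,y)=M_1[z]\cup M_2[y],\qquad J_y=\bigcup_nI_{y|n}.$$
The set
$$W=\{c(z,y)\cup u:z,y\in2^\N,\ u\subset J_y\}\subset2^M$$
is compact, and $z$ and $y$ are continuous functions of an element of $W$. Let $S$ be the analytic subset of $W$ given by $(z,y)\in S_0$, and take $C$ from Lemma~\ref{coding}. Let $C^z$ consist of those $(w,e)\in C$ for which $w\cap M_1=M_1[z]$. It is admissible. Define
$$A_z=A(C^z),\qquad B_z=\pi(W(C^z))\cup A^\infty(C^z).$$
The set $A$ with these sections is homeomorphic to $A(C)$, so it is compact. Its subset $B$ is defined by the condition that $d$ is empty or infinite, so it is $G_\delta$.

If $z\notin T$, then $S(C^z)=W(C^z)$, and (2) follows from Lemma~\ref{tower}.

Now let $z\in T$ and fix $y_0$ with $(z,y_0)\notin S_0$. Let $N(n)=|J_{y_0}\cap[1,n]|$. Define $g(0)=0$ and
$$g(4^{-n})=2^{-N(n)}\quad(n\ge0),$$
and let $g$ be linear between these points and constant on $[1,\infty)$. Put $K=\{\pi(u):u\subset J_{y_0}\}$.

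\begin{claim}\label{positive}
We have $1/4\le\iH^g(K)\le1$.
\end{claim}

\begin{proof}
The set $K$ meets exactly $2^{N(n)}$ of the intervals $[k4^{-n},(k+1)4^{-n})$. This gives the upper bound. Let $\nu$ be the probability measure on $K$ which gives mass $2^{-N(n)}$ to each of these intervals. It has no atoms. If $U$ is an interval with $4^{-n-1}\le\diam U<4^{-n}$, then
$$\nu(U)\le2\cdot2^{-N(n)}\le4\cdot2^{-N(n+1)}\le4g(\diam U).$$
This gives the lower bound.
\end{proof}

\begin{claim}\label{null}
The points of $A_z$ with $y\ne y_0$ form an $\iH^g$-nullset.
\end{claim}

\begin{proof}
It is enough to consider the points with $y|k\ne y_0|k$ for a fixed $k$. Let $j\ge k$ and $a=a_{y_0|j}$. All digits of these points in the positions $I_{y_0|j}=\N\cap[a,3a)$ are zero. Hence the points can be covered by $2^a$ intervals of length $4^{-(3a-1)}$. Since $N(3a-1)\ge2a$, we have
$$2^ag(4^{-(3a-1)})\le2^{-a}.$$
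Finally, $a\to\infty$ as $j\to\infty$.
\end{proof}

By \eqref{finite}, the points of $A_z$ with $y=y_0$ are covered by countably many translates of $K$, and the points of $B_z$ with $y=y_0$ form the set $K+\pi(c(z,y_0))$. The two claims now give (1), after multiplying $g$ by a constant.
\end{proof}

\begin{theorem}\label{complete}
The family of measured compact subsets of $\R$ is $\bS^1_2$-complete. So is the family of compact subsets of $\R$ which are measured by a Hausdorff measure.
\end{theorem}

\begin{proof}
Both families are $\bS^1_2$ by Lemma~\ref{upper}. Given a $\bS^1_2$ set $T$, take $A$ from Proposition~\ref{reduction}. We add countably many points to $A_z$ to make it depend continuously on $z$. Let
$$F_n(z)=\{\pi(v\cap[1,n]):\pi(v)\in A_{z'}\text{ for some $z'$ with }z'|n=z|n\}$$
and $A'_z=A_z\cup\bigcup_nF_n(z)$. The sets $F_n(z)$ are finite. Since $A$ is compact, they accumulate only at points of $A_z$. So $A'_z$ is compact.

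Every point of $A'_z$ belongs to some $F_k(z)$ with $k\le n$ or is within $4^{-n}$ of $F_n(z)$. These finite sets depend only on $z|n$. Therefore $z\mapsto A'_z$ is continuous.

If $z\in T$, then $A'_z$ is measured by $\iH^g$, as countable sets are $\iH^g$-null. If $z\notin T$ and a translation invariant measure is $\sigma$-finite on $A'_z$, then it vanishes on $A_z$. Thus it vanishes on singletons, and hence on $A'_z$. So the same map reduces $T$ to both families.
\end{proof}

\begin{cor}\label{nocrit}
There is no Polish space $\Omega$ with a coanalytic set $D\subset\iK(\R)\times\Omega$ such that a compact set $A$ fails to be measured exactly when $(A,\omega)\in D$ for some $\omega$. The same holds for being measured by a Hausdorff measure.
\end{cor}

\begin{proof}
Otherwise the complement of every $\bS^1_2$ subset of $2^\N$ would be $\bS^1_2$, which is false \cite[Section 37]{kechris}.
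\end{proof}

\begin{remark}
The sets $B_z$ give the same conclusion for the question whether a $G_\delta$ set has positive and \emph{finite} measure for some translation invariant measure, or for some Hausdorff measure. Thus no $\bS^1_2$ notion of paradoxicality can yield a Tarski type theorem for Borel subsets of $\R$.
\end{remark}

\section{Sets which are not measured and avoid the known obstructions}\label{starski}

Let $Z=\prod_{i\ge1}\{1,\ldots,4^i\}$, and for $a\in Z$ let
$$K_a=\{z\in Z:z_i\ne a_i\text{ for every }i\}.$$
These compact sets are nowhere dense, so countably many of them never cover $Z$. However, no measure can avoid all of them.

\begin{lemma}\label{average}
If $\nu$ is a $\sigma$-finite Borel measure on $Z$ and $\nu(K_a)=0$ for every $a$, then $\nu=0$.
\end{lemma}

\begin{proof}
By Fubini's theorem, the integral of $\nu(K_a)$ with respect to the uniform product measure in $a$ is $\nu(Z)\prod_i(1-4^{-i})$. The product is positive.
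\end{proof}

\begin{theorem}\label{tarskiR}
There is a compact set $A\subset\R$ which is not measured and has the following property. For every countable group $\Gamma$ of isometries of $\R$ there is a Cantor set $P\subset A$ such that $\gamma P\cap A=\emptyset$ for all $\gamma\in\Gamma\setminus\{\mathrm{id}\}$.

Consequently, $A$ is not countably paradoxical, even if all isometries and arbitrary pieces are allowed. Also, for every such $\Gamma$ there is a $\Gamma$-invariant Borel measure which vanishes on points and gives measure $1$ to $A$.
\end{theorem}

\begin{proof}
Partition $\N$ into infinite sets $M_1$, $M_2$, $R$, and let $M=M_1\cup M_2$. For $j=1,2$ fix an injection of the countable set $\{z|n:z\in Z,\ n\ge1\}$ into $M_j$, and let $z^j\subset M_j$ be the image of $\{z|n:n\ge1\}$. The maps $z\mapsto z^j$ are continuous. The sets $z^j$ are infinite, and $z^j\cap y^j$ is finite if $z\ne y$. Put
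$$W_0=\{z^1:z\in Z\},\qquad W_1=\{z^1\cup a^2:a\in Z,\ z\in K_a\}.$$
Then $C=(W_0\times\{\emptyset\})\cup(W_1\times2^\N)$ is admissible and $S(C)=W_1$. Let $A=A(C)$ and $A_0=\pi(W_0)$.

Let $\mu$ be translation invariant and $\sigma$-finite on $A$. By Lemma~\ref{tower}, $\mu(A\setminus A_0)=0$. For each $a$, translation by $\pi(a^2)$ maps $\{\pi(z^1):z\in K_a\}$ into $A\setminus A_0$, so this set is $\mu$-null. Lemma~\ref{average} gives $\mu(A_0)=0$. Hence $A$ is not measured.

\begin{claim}\label{nowhere}
If $\gamma\ne\mathrm{id}$ is an isometry, then $Z_\gamma=\{z:\gamma(\pi(z^1))\in A\}$ is nowhere dense in $Z$.
\end{claim}

\begin{proof}
Let $z\in Z_\gamma$ and write $\gamma(\pi(z^1))=\pi(w\cup d)$, where $w\cap M_1=y^1$.

Suppose first that $\gamma(x)=x+t$ with $t\ne0$. The function $\chi=\mathbf1_{w\cup d}-\mathbf1_{z^1}$ is the digit sequence of $t$, so it does not depend on $z$. If $\chi$ takes the value $-1$, then $y\ne z$. In this case $\chi^{-1}(-1)$ is an infinite subset of $z^1$, which determines $z$. Otherwise $y=z$. Since $t\ne0$, we then have $w=z^1\cup a^2$ with $z\in K_a$. Here $a$ is determined by $\chi|_{M_2}$, so $Z_\gamma\subset K_a$.

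Now let $\gamma(x)=t-x$. Then $t$ determines $\mathbf1_{w\cup d}+\mathbf1_{z^1}$, and hence the set $y^1\cup z^1$. This leaves at most two possibilities for $z$.
\end{proof}

Given $\Gamma$, the complement of $\bigcup_{\gamma\in\Gamma\setminus\{\mathrm{id}\}}Z_\gamma$ is comeagre, so it contains a Cantor set. Let $P$ be the image of this Cantor set in $A_0$.

A paradoxical decomposition would give two piecewise isometric maps $A\to A$ with disjoint ranges. If $\Gamma$ is generated by the countably many isometries involved, then both maps fix every point of $P$, a contradiction. For the last statement, apply Lemma~\ref{extension} to $\Gamma$, to $K=A$ and to a non-atomic probability measure on $P$. The hypothesis holds because, if $\gamma\ne\mathrm{id}$ and $E,\gamma E\subset A$, then both sets are disjoint from $P$.
\end{proof}

\begin{theorem}\label{tarskiG}
For a Polish group $G$ the following are equivalent.
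\begin{enumerate}
\item $G$ is countable.
\item Every Borel subset of a Borel $G$-space which is not countably paradoxical has measure $1$ for some invariant Borel measure.
\item Every such set has positive and $\sigma$-finite measure for some invariant Borel measure.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) follows from known results. Let $A$ be a Borel set which is not countably paradoxical. By the Feldman--Moore theorem \cite{FM}, the orbit equivalence relation restricted to $A$ is induced by a countable group $\Delta$ of Borel automorphisms of $A$. Countable Borel equidecompositions between subsets of $A$ are the same for $G$ and for $\Delta$. So the Becker--Kechris theorem gives a $\Delta$-invariant probability measure on $A$, and Lemma~\ref{extension} extends it to a $G$-invariant measure.

Clearly (2) implies (3). It remains to refute (3) when $G$ is uncountable. In this case $G$ has no isolated points.

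Let $L_0=\{1\}$. We choose Cantor sets $P_n\subset G$ and put $L_n=P_nL_{n-1}$, in such a way that the sets $pL_{n-1}$ ($p\in P_n$) are pairwise disjoint and $L_nL_n^{-1}$ is nowhere dense. Suppose that $D=L_{n-1}L_{n-1}^{-1}$ is nowhere dense. Then $\{(p,q):q^{-1}p\in D\}$ is nowhere dense in $G^2$. By Mycielski's theorem \cite[19.1]{kechris}, the typical $P\in\iK(G)$ is a Cantor set with the required disjointness property. For each non-empty basic open set $O$, the condition $O\not\subset PDP^{-1}$ is open in $P$ and holds for all finite $P$. Hence $PDP^{-1}$ is nowhere dense for the typical $P$, and we can choose $P_n$.

Every element of $L_n$ has a unique representation $p_n\cdots p_1$ with $p_i\in P_i$. Fix a homeomorphism $a:P_1\to Z$. Let $G$ act on $Z\times G$ by left multiplication in the second coordinate. Define $A=\bigcup_{n\ge0}A_n$, where $A_0=Z\times\{1\}$ and
$$A_n=\{(z,p_n\cdots p_1):p_i\in P_i,\ z\in K_{a(p_1)}\}\quad(n\ge1).$$
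These sets are compact.

Let $\mu$ be invariant and $\sigma$-finite on $A$. For $n\ge1$ the set $A_{n+1}$ is the disjoint union of the sets $pA_n$ ($p\in P_{n+1}$), so $\mu(A_n)=0$. For $p\in P_1$ we have $p(K_{a(p)}\times\{1\})\subset A_1$. Lemma~\ref{average} now gives $\mu(A_0)=0$, and so $\mu(A)=0$.

On the other hand, for $g\ne1$ the set $\{z:(z,g)\in A\}$ is covered by countably many of the sets $K_a$, so it is meagre. Hence for every countable subgroup $\Gamma$ there is $x\in A_0$ with $\Gamma x\cap A=\{x\}$. As before, this shows that $A$ is not countably paradoxical.
\end{proof}

We turn to the second criterion discussed in the introduction. Lemma~\ref{tower} allows us to exclude all measures on a Cantor set except those absolutely continuous with respect to a given one. For the given measure we take a biased product measure, which is a classical example of a measure class with no $\sigma$-finite invariant measure (see \cite{arnold}).

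\begin{theorem}\label{typeIII}
There are a compact set $A\subset\R$ which is not measured and a probability measure $\kappa$ on $A$ such that $\kappa(A-t)=0$ unless $t$ is a dyadic rational. In particular, a set of positive $\kappa$-measure has only countably many translates contained in $A$.
\end{theorem}

\begin{proof}
Partition $\N$ into infinite sets $M_1$, $M_2$, $R$, and let $M=M_1\cup M_2$. Let $\lambda$ be the product measure on $2^{M_1}$ under which each element is present with probability $1/3$. Let $U_1,U_2,\ldots$ list the clopen subsets of $2^{M_1}$, each infinitely often. Let $W$ consist of the sets $x\cup M_2[b]$, where $x\subset M_1$, $b\subset\N$ and
$$x\in U_{b(k)}\text{ and }\lambda(U_{b(k)})\le1/k\quad\text{whenever $b(k)$ is defined.}$$
Then $W$ is compact. Let $S$ be the $G_\delta$ subset on which $b$ is infinite. Take $C$ from Lemma~\ref{coding} and put $A=A(C)$. This set contains $A_0=\pi(2^{M_1})$. Let $\kappa$ be the image of $\lambda$ on $A_0$.

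Fix $t$, and suppose that $\pi(x)+t=\pi(x'\cup M_2[b]\cup d)\in A$ with $x,x'\subset M_1$. The digits of $t$ determine $x\setminus x'$, $x'\setminus x$, $b$ and $d$. If $x\triangle x'$ is infinite, then infinitely many coordinates of $x$ are prescribed, so $\kappa(A-t)=0$. If $x\triangle x'$ is finite and $b$ is infinite, then $x'$ lies in the nullset $\bigcap_kU_{b(k)}$. Finite changes preserve $\lambda$-nullsets, so again $\kappa(A-t)=0$. In the remaining case $d$ is finite by \eqref{finite}, and $t$ is a dyadic rational.

Now let $\mu$ be translation invariant and $\sigma$-finite on $A$. By Lemma~\ref{tower}, it vanishes on the part of $A$ lying over $S$. By \eqref{finite}, the rest of $A$ is covered by countably many translates of $A_0$. So it is enough to show that the $\sigma$-finite measure $\nu$ on $2^{M_1}$ corresponding to $\mu|_{A_0}$ is zero.

Let $N\subset2^{M_1}$ be compact with $\lambda(N)=0$. There is an infinite $b$ with $N\subset U_{b(k)}$ and $\lambda(U_{b(k)})\le1/k$ for all $k$. Then $\pi(N)+\pi(M_2[b])$ is a subset of $A$ lying over $S$, so $\nu(N)=0$. By inner regularity, $\nu$ is absolutely continuous with respect to $\lambda$. Let $h$ be its density, which is finite almost everywhere.

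If $\nu\ne0$, then $E=\{c\le h<2c\}$ has positive $\lambda$-measure for some $c>0$. Choose a cylinder $D$ with $\lambda(D\setminus E)<\lambda(D)/6$, and $i\in M_1$ which is not restricted by $D$. Let $D_0=\{x\in D:i\notin x\}$ and $D_1=D\setminus D_0$. The bijection $\theta:D_0\to D_1$, $\theta(x)=x\cup\{i\}$, corresponds to a translation, so it preserves $\nu$. It halves $\lambda$. Hence $h\circ\theta=2h$ almost everywhere on $D_0$. But $E$ occupies more than half of both $D_0$ and $D_1$, so $x$ and $\theta(x)$ both belong to $E$ for a set of $x$ of positive measure. This is a contradiction.
\end{proof}

\section{Decomposing Borel groups into measured sets}\label{sgroups}

In this section $G$ is a Borel subgroup of an abelian Polish group $X$. We call a Borel set $E\subset G$ \emph{narrow} if there is a Cantor set $P\subset G$ for which the translates $E+p$ ($p\in P$) are pairwise disjoint, that is,
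$$(E-E)\cap(P-P)\subset\{0\}.$$
Our main task is to show that a group which is not Polishable is a countable union of narrow sets.

An \emph{envelope} is a group $H$ with $G\subset H\subset X$, equipped with a Polish group topology for which the inclusion into $X$ is continuous. By the Lusin--Souslin theorem, the Borel sets of $H$ are the Borel sets of $X$ contained in $H$. For each envelope $H$ there is a Polish topology $\tau_H$ on $G$ which is finer than the one inherited from $H$ and has the same Borel sets \cite[13.1]{kechris}. It need not be a group topology.

We call $V\subset X$ \emph{large} if $G$ is a union of countably many sets $W$ with $W-W\subset V$. The intersection of two large sets is large. By separability, every neighbourhood of $0$ in an envelope is large.

We need two standard facts, and include their short proofs. The first is a case of the open graph dichotomy \cite{feng}.

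\begin{lemma}\label{ogd}
Let $H$ be an envelope and let $V\subset H$ be closed and symmetric, with $0\in V$. If $V$ is not large, then there is $P\subset G$, a Cantor set in $H$, with $(P-P)\cap V=\{0\}$.
\end{lemma}

\begin{proof}
Remove from $G$ all $\tau_H$-open sets which are countable unions of sets $W$ with $W-W\subset V$. What remains is a non-empty $\tau_H$-closed set, every non-empty relatively open subset of which contains points $x,y$ with $x-y\notin V$. As $V$ is closed, the same relation holds throughout some neighbourhoods of $x$ and $y$. A Cantor scheme in $(G,\tau_H)$ now gives $P$.
\end{proof}

\begin{lemma}\label{rank}
Let $\prec$ be a well-founded Borel relation on a Polish space $\Omega$. Then there is a Borel map $r$ from $\Omega$ to a countable ordinal such that $u\prec v$ implies $r(u)<r(v)$.
\end{lemma}

\begin{proof}
The rank function $\rho(v)=\sup\{\rho(u)+1:u\prec v\}$ is bounded by a countable ordinal \cite[31.1]{kechris}. By induction, the sets $\{\rho\ge\gamma\}$ are analytic. We show by induction on $\beta<\omega_1$ that every analytic set $E\subset\{\rho<\beta\}$ is contained in a Borel set $B$ which is closed under taking predecessors and carries a strictly increasing Borel map $r:B\to\beta$. The case $\beta=0$ is trivial.

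Let $\beta=\gamma+1$. Apply the hypothesis to the set of predecessors of points of $E$, obtaining $B'$ and $r'$. The set of points all of whose predecessors lie in $B'$ is coanalytic and contains $E\cup B'$. By the separation theorem there is a Borel set $B$ between these two sets. Extend $r'$ by the value $\gamma$ on $B\setminus B'$.

If $\beta$ is a limit, Novikov's separation theorem \cite[28.5]{kechris} allows us to write $E=\bigcup_{\gamma<\beta}E_\gamma$ with $E_\gamma\subset\{\rho<\gamma\}$ analytic. Take the corresponding $B_\gamma$ and $r_\gamma$, and put $B=\bigcup_\gamma B_\gamma$ and $r(v)=\min\{r_\gamma(v):v\in B_\gamma\}$.
\end{proof}

\begin{prop}\label{polishable}
If $G$ is not a union of countably many narrow sets, then $G$ is Polishable.
\end{prop}

We shall pass from an envelope $H$ to a smaller one $H'$ by declaring the large closed sets to be neighbourhoods of $0$. Each step takes care of one level of the Borel hierarchy, so after countably many steps $G$ agrees with an open set up to a small error. This scheme is modelled on \cite{sol99,FS}; see also \cite{sol09}. The step specific to our problem is Claim~\ref{notcovered}, which shows that if the error covers $G$, then $G$ is a countable union of narrow sets.

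\begin{proof}
For an envelope $H$, let $\iF_H$ be the family of large closed symmetric subsets of $H$.

\begin{claim}\label{derived}
For every envelope $H$ there is an envelope $H'\subset H$ in which the sets $V\cap H'$ ($V\in\iF_H$) form a base of neighbourhoods of $0$.
\end{claim}

\begin{proof}
Remove from $G$ all $\tau_H$-open sets which are countable unions of narrow sets. We obtain a non-empty $\tau_H$-closed set $Y$, no non-empty relatively open subset of which is narrow. Let $U$ run through a countable base of non-empty open sets of $Y$, and let $N_U$ be the closure of $U-U$ in $H$. By Lemma~\ref{ogd}, $N_U\in\iF_H$.

Let $V\in\iF_H$. Cover $G$ by countably many sets $W\subset H$ with $W-W\subset V$. We may take them to be closed in $H$. By the Baire category theorem in $Y\times Y$, one of them contains $U+U'$ for some basic sets $U,U'$. Then
$$N_U+N_{U'}\subset V.$$
Thus the sets $N_U$ form a countable base of $\iF_H$, and $V'=N_U\cap N_{U'}\in\iF_H$ satisfies $V'+V'\subset V$. Therefore $\iF_H$ is a base at $0$ for a metrisable group topology $\sigma$ on $H$, which is finer than the original one.

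This topology is complete. Indeed, a $\sigma$-Cauchy sequence $(x_n)$ is Cauchy in the abelian Polish group $H$, so it converges there to some $x$. If $V\in\iF_H$ and $x_n-x_m\in V$ for all $n,m\ge n_0$, then $x_n-x\in V$ for $n\ge n_0$, since $V$ is closed in $H$.

Finally, $G$ is $\sigma$-separable, because for each $U$ it is covered by countably many sets $g+N_U$ with $g\in G$. Let $H'$ be the $\sigma$-closure of $G$.
\end{proof}

\begin{claim}\label{interior}
Let $F$ be closed in an envelope $H$, and let $H^*\subset H'$ be an envelope. Every interior point of $F\cap H^*$ in $H^*$ is an interior point of $F\cap H'$ in $H'$.
\end{claim}

\begin{proof}
Suppose that $x+O\subset F$, where $O$ is a symmetric neighbourhood of $0$ in $H^*$. The closure $V$ of $O$ in $H$ belongs to $\iF_H$, and $x+V\subset F$.
\end{proof}

We say that $F\subset H$ is \emph{$H$-negligible} if $F$ is closed in $H$ and $F\cap H'$ has empty interior in $H'$. This class is closed under finite unions, under $F\mapsto-F$ and under translations by elements of $G$.

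\begin{claim}\label{notcovered}
For every envelope $H$, the group $G$ cannot be covered by countably many $H$-negligible sets.
\end{claim}

\begin{proof}
Suppose that $G\subset\bigcup_nF_n$, where the sets $F_n$ are $H$-negligible. We may assume that they are symmetric, contain $0$ and increase with $n$. Distances in $H$ will refer to a fixed compatible invariant metric.

We first choose sets $P_n\subset G$, Cantor sets in $H$ of diameter at most $2^{-n}$, such that with $L_1=\{0\}$ and $L_{n+1}=L_n+P_n-P_n$ we have
\begin{gather}
F_k+L_n\text{ is $H$-negligible for all }k,\label{neg}\\
(P_n-P_n)\cap(F_n+L_n)=\{0\}.\label{avoid}
\end{gather}
Assume that \eqref{neg} holds for $n$. The closed symmetric set $F_n+L_n$ is not large, since otherwise it would contain a neighbourhood of $0$ in $H'$. Lemma~\ref{ogd} gives a Cantor set $Q\subset G$ satisfying \eqref{avoid}, and we may assume that $\diam Q\le2^{-n}$. For each $k$ and each non-empty basic open set $O$ of $H'$, the condition
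$$O\not\subset F_k+L_n+P-P$$
is open in $P\in\iK(Q)$, because $F_k+L_n$ is closed in $H$. By \eqref{neg}, it holds for all finite $P$. So the typical $P\in\iK(Q)$ is a Cantor set satisfying all these conditions. Taking it as $P_n$, we obtain \eqref{neg} for $n+1$.

Let $\delta$ be a complete metric for $(G,\tau_H)$. Define a Borel relation on $G\times\N$ by putting $(x',n')\prec(x,n)$ if
$$n'>n,\quad x'-x\in P_n-P_n,\quad\delta(x,x')<2^{-n},\quad2^{1-n'}<\dist(x'-x,\,F_n+L_n).$$

We check that $\prec$ is well-founded. Suppose that $(x_{k+1},n_{k+1})\prec(x_k,n_k)$ for all $k\ge1$, and let $h_k=x_{k+1}-x_k$. The sequence $(x_k)$ is $\delta$-Cauchy, so it converges to some $x\in G$, also in $H$. Hence $h=\sum_kh_k=x-x_1$ belongs to $G$. For each $k$ we have $\sum_{j<k}h_j\in L_{n_k}$, while the distance of $\sum_{j>k}h_j$ from $0$ is at most
$$2^{1-n_{k+1}}<\dist(h_k,\,F_{n_k}+L_{n_k}).$$
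Thus $\sum_{j\ge k}h_j\notin F_{n_k}+L_{n_k}$. As $L_{n_k}$ is symmetric, this gives $h\notin F_{n_k}$ for every $k$, which contradicts $h\in G$.

Take $r$ from Lemma~\ref{rank} and let $r_0(x)=\min_nr(x,n)$. The Borel sets
$$G_{\beta,n}=\{x\in G:r_0(x)=r(x,n)=\beta\}$$
form a countable cover of $G$. Let $E\subset G_{\beta,n}$ be a Borel set of $\delta$-diameter less than $2^{-n}$. Suppose that $x,x'\in E$ are distinct and $x'-x\in P_n-P_n$. By \eqref{avoid}, $(x',n')\prec(x,n)$ for large $n'$. Then
$$\beta=r_0(x')\le r(x',n')<r(x,n)=\beta,$$
which is impossible. So $E$ is narrow. Countably many such sets cover $G$, contrary to our assumption.
\end{proof}

Define envelopes $H_\beta$ for $\beta<\omega_1$ as follows. Let $H_0=X$ and $H_{\beta+1}=H_\beta'$. For a limit $\beta$ let $H_\beta=\bigcap_{\gamma<\beta}H_\gamma$, identified with the diagonal of $\prod_{\gamma<\beta}H_\gamma$, which is a closed subgroup. The groups decrease and all the inclusions are continuous.

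Fix $\alpha<\omega_1$ such that $G$ is $\bP^0_{1+\alpha}$ in $X$, and put $H=H_{\alpha+1}$. Let $\iJ$ be the $\sigma$-ideal generated by the $H$-negligible sets. For $D_1,D_2\subset X$ write $D_1\sim D_2$ if $(D_1\triangle D_2)\cap H'\in\iJ$.

\begin{claim}\label{baire}
If $\beta\le\alpha$ and $D$ is $\bP^0_{1+\beta}$ in $X$, then $D\sim O$ for some open subset $O$ of $H_{\beta+1}$.
\end{claim}

\begin{proof}
We use induction on $\beta$. First we find a closed subset $F$ of $H_\beta$ with $D\sim F$. For $\beta=0$ take $F=D$. For $\beta>0$, the complement of $D$ is a countable union of sets, each of class $\bP^0_{1+\gamma}$ for some $\gamma<\beta$. By the induction hypothesis each of these is equivalent to an open subset of $H_\beta$. Hence so is their union, and we let $F$ be the complement of this open set.

Let $O$ be the interior of $F\cap H_{\beta+1}$ in $H_{\beta+1}$. The set $(F\setminus O)\cap H$ is closed in $H$. By Claim~\ref{interior}, applied to $H_\beta$ and the envelope $H'\subset H_{\beta+1}$, every interior point of $F\cap H'$ in $H'$ lies in $O$. So $(F\setminus O)\cap H$ is $H$-negligible, and $F\sim O$.
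\end{proof}

Apply Claim~\ref{baire} to $D=G$. By Claim~\ref{notcovered} we have $G\notin\iJ$, so $O\cap H'$ is a non-empty open subset of $H'$. Members of $\iJ$ meet $H'$ in meagre sets. Therefore $G$ is a non-meagre Borel subgroup of $H'$. By Pettis's theorem \cite[9.9]{kechris} it is open, hence closed, in $H'$. So $G$ is Polishable.
\end{proof}

\begin{remark}
The converse of Proposition~\ref{polishable} also holds. In a Polish group, an uncountable set $P$ has non-zero differences arbitrarily close to $0$, so narrow sets are meagre by Pettis's theorem.
\end{remark}

\begin{theorem}\label{groups}
Let $G$ be a Borel subgroup of an abelian Polish group.
\begin{enumerate}
\item If $G$ is Polishable and its Polish topology is locally compact, then $G$ is measured.
\item If $G$ is Polishable and its Polish topology is not locally compact, then $G$ is not a union of countably many measured sets.
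\item If $G$ is not Polishable, then $G$ is a union of countably many, but not of finitely many, measured sets.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) take Haar measure. Statement (2) is \cite[Theorem 4.1]{mathe}.

Let $G$ be non-Polishable. By Proposition~\ref{polishable} it is a countable union of narrow sets. We show that every narrow set $E$ is contained in a measured subset of $G$. Let the Cantor set $P$ witness that $E$ is narrow. The equation $x-y=u-v$ defines a nowhere dense subset of $P^4$. So, by Mycielski's theorem, we can shrink $P$ to a Cantor set in which this equation has no solution in four distinct points. If now $t\ne0$ and $x,u\in P\cap(P+t)$, then $u\in\{x,x+t,x-t\}$. Thus $P\cap(P+t)$ is finite.

Let $\nu$ be a non-atomic probability measure on $P$. Lemma~\ref{extension} applies with $K=P$ and gives $\nu^*(P)=1$. Every translate of $E$ meets $P$ in at most one point, so $\nu^*(E)=0$. Hence $E\cup P$ is measured.

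For the last assertion we use convolutions, as in \cite{mathe}. Suppose that $G=A_1\cup\dots\cup A_n$, where $A_j$ is measured by $\mu_j$. Let $\nu_j$ be the normalised restriction of $\mu_j$ to a subset of $A_j$ of positive finite measure. Put
$$\nu=\nu_1*\dots*\nu_n,\qquad\mu=\sum_j\mu_j|_{A_j}.$$
Let $E$ be narrow. Since $\mu$ is $\sigma$-finite, $\mu(E+p)=0$ for some $p\in G$. All translates of $(E+p)\cap A_j$ are $\nu_j$-null, and so they are $\nu$-null by Fubini's theorem. Therefore $\nu(E)=0$. As countably many narrow sets cover $G$, we get $\nu(G)=0$, a contradiction.
\end{proof}

\begin{cor}
Let $G$ be an uncountable proper Borel subgroup of $\R$. Then $G$ is not a union of finitely many measured sets. It is a union of countably many measured sets if and only if it is not Polishable.
\end{cor}

\begin{proof}
By Lemma~\ref{extension} with $K=G$, a subset of $G$ is measured in $G$ if and only if it is measured in $\R$. So we only have to exclude case (1) of Theorem~\ref{groups}. A locally compact abelian group has an open subgroup of the form $\R^k\times L$ with $L$ compact. If the group embeds continuously into $\R$, then $L$ is trivial. Hence it is either discrete, and so countable if Polish, or its image is all of $\R$.
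\end{proof}

\end{document}
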